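\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[flushleft]{paralist}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Char}{Char}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{def1}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}
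\title[Greenberg's conjecture for voltage covers]{A short proof of Greenberg's conjecture for $\Z_p^l$-voltage covers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of DuBose--Vallières and Kleine--Müller that, in a $\Z_p^l$-voltage cover of a finite graph, the exponent of $p$ in the order of the $m$-th Jacobian is eventually a polynomial in $p^m$ and $m$. The known proofs rest on a theorem from Monsky's theory of semi-algebraic sets of roots of unity. We replace it by one elementary induction on $l$. We also recover the Iwasawa main conjecture for graphs, and we prove the local boundedness of the generalised Iwasawa invariants on an explicit neighbourhood.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}
Consider a $\Z_p^l$-extension of a number field, and write $h_m$ for the class number of its $m$-th layer. For $l = 1$, a theorem of Iwasawa (see \cite{iwasawa}) says that
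\[ v_p(h_m) = \mu p^m + \lambda m + \nu \]
as soon as $m$ is large. For general $l$, \emph{Greenberg's conjecture} (see \cite[Section~7]{cuoco-monsky}) predicts that $v_p(h_m)$ is eventually a rational polynomial in $p^m$ and $m$, whose total degree is at most $l$ and whose degree in $m$ is at most one.

The same question can be asked for a tower of finite connected graphs
\[ X = X_0 \leftarrow X_1 \leftarrow X_2 \leftarrow \cdots, \qquad \Gal(X_m/X) \cong (\Z/p^m\Z)^l. \]
Here the $p$-part $J(X_m)$ of the Jacobian plays the role of the $p$-class group. The case $l = 1$ is due to Vallières and McGown--Vallières (see \cite{vallieres1, vallieres3}) and to Gonet (see \cite{gonet}). The general case was settled by DuBose and Vallières \cite[Theorem~A]{dubose-vallieres}, who used Ihara $L$-functions, and by Kleine and Müller \cite[Theorem~4.3]{kleine-mueller}, who used Iwasawa modules. The purpose of this article is to give a simpler proof of their result.

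\begin{thm*}[Greenberg's conjecture for graphs (Theorem~\ref{thm:greenberg})]
Let $p$ be any prime, let $l \ge 1$, and let $X_\infty$ be a $\Z_p^l$-voltage cover of a finite multigraph $X$ with connected layers $X_m$. Then there is a polynomial $P \in \Q[U,V]$, of total degree at most $l$ and of degree at most one in $V$, such that
\[ v_p(|J(X_m)|) = P(p^m, m) \]
for all large $m$.
\end{thm*}

Both earlier proofs reduce the problem to the study of a sum
\begin{align} \label{eq:sum}
  \sum_{\chi^{p^m} = 1, \; \chi(F) \ne 0} v_p(\chi(F)),
\end{align}
where $F \in \Z_p[[T_1, \ldots, T_l]]$ and $\chi$ runs over characters of $\Z_p^l$. The real difficulty is to show that \eqref{eq:sum} is eventually polynomial. This is a case of a theorem of Monsky \cite[Theorem~5.6]{monsky}, which is quoted in \cite{dubose-vallieres} and is implicit in the last step of \cite[Section~4]{kleine-mueller}. Kataoka's recent extension to ramified covers \cite{kataoka} quotes it too, as do the analogous results for function fields \cite{wan} and links \cite{tateno-ueki}. Monsky's theory involves a Noetherian topology on the group of characters, a class of semi-algebraic sets of characters, and counting theorems for these sets (we follow the accounts in \cite{wan} and \cite[Section~3.2]{tateno-ueki}).

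We treat \eqref{eq:sum} directly. We only need to know that power series rings over $\Z_p$ are Noetherian, that $\Z_p^l$ is compact, and that $p$-power cyclotomic fields are totally ramified at $p$. The point is to choose a statement which reproduces itself when a variable is removed. We replace $F$ by an \emph{ordered tuple} of power series, and we sort the characters by the \emph{first entry of least valuation}. Near each direction in $\Z_p^l$, this entry and its valuation can be read off from the same data for a tuple in $l-1$ variables. We therefore never have to describe the set on which a power series vanishes or on which one valuation exceeds another.

Several ingredients are old. The use of compactness of the space of $\Z_p$-quotients goes back to Greenberg \cite{green_73}. Compactness, expansion in one variable and induction on $l$ are familiar tools from the work of Monsky and Cuoco--Monsky \cite{monsky, cuoco-monsky}. Our local computation is a version for tuples of the classical formula $v_p(f(\xi - 1)) = \mu(f) + \lambda(f) \cdot v_p(\xi - 1)$ for a series $f$ in one variable and a root of unity $\xi$ of large $p$-power order (see \cite[Chapter~7]{wash}). Our contribution is the inductive statement, Proposition~\ref{prop:induction}, and the short route to the theorem which it opens. We do not reprove Monsky's theorem for sums over arbitrary semi-algebraic sets.

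The article is organised as follows. Section~\ref{section:notation} fixes the notation. Section~\ref{section:induction} contains the induction, and in Section~\ref{section:order} we deduce Greenberg's conjecture by means of the matrix-tree theorem. The remaining sections are not needed for this proof. In Section~\ref{section:local} we treat the two other central results of \cite{kleine-mueller}, namely the main conjecture and the local boundedness of Iwasawa invariants. Section~\ref{section:example} contains an example in which $P$ has degree less than $l$ and a coefficient outside $\Z_p$.

\section{Notation and definitions} \label{section:notation}
\subsection{Iwasawa algebras}
Let $v_p$ be the valuation of $\overline{\Q_p}$ with $v_p(p) = 1$ and $v_p(0) = \infty$, and let $\varphi$ be Euler's function. We write $\Omega_m \subseteq \overline{\Q_p}$ for the group of $p^m$-th roots of unity. If $\xi$ has order $p^m > 1$, then $\xi - 1$ is a root of an Eisenstein polynomial of degree $\varphi(p^m)$. Hence
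\begin{align} \label{eq:cyclotomic}
  v_p(\xi - 1) = \frac{1}{\varphi(p^m)}, \qquad v_p(\Q_p(\xi)^\times) = \frac{1}{\varphi(p^m)} \Z.
\end{align}

Let $\Gamma \cong \Z_p^l$ be written multiplicatively, and put $\Gamma_m = \Gamma/\Gamma^{p^m}$. Every $\Z_p$-basis $\gamma_1, \ldots, \gamma_l$ of $\Gamma$ gives an isomorphism
\[ \Lambda(\Gamma) := \varprojlim_m \Z_p[\Gamma_m] \cong \Z_p[[T_1, \ldots, T_l]], \qquad \gamma_i \mapsto 1 + T_i. \]
In particular, $\Lambda(\Gamma)$ is Noetherian. A \emph{character} of $\Gamma$ is an element of one of the groups $\widehat{\Gamma}_m = \Hom(\Gamma_m, \Omega_m)$, which form an increasing sequence. Each $\chi \in \widehat{\Gamma}_m$ extends to a continuous ring homomorphism $\chi \colon \Lambda(\Gamma) \longrightarrow \Z_p[\Omega_m]$.

\subsection{Growth functions}
We consider $\Q$-valued functions of $m \in \N$, and we identify two of them if they agree for all large $m$. For $l \ge 0$ we define the $\Q$-vector spaces
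\[ \cA_l = \langle p^{am} \mid 0 \le a \le l \rangle, \qquad \cB_l = \cA_l + \langle m p^{am} \mid 0 \le a \le l-1 \rangle. \]
Both are stable under shifts of $m$. The elements of $\cB_l$ are exactly the functions $P(p^m,m)$ allowed in Greenberg's conjecture. Let $\nabla f(m) = f(m) - f(m-1)$.

\begin{lemma} \label{lemma:summation}
Let $l \ge 1$. If $\nabla f \in p^m \cA_{l-1}$, then $f \in \cA_l$. If $\nabla f \in p^m \cB_{l-1} + \cA_{l-1}$, then $f \in \cB_l$.
\end{lemma}
\begin{proof}
Since $\nabla f$ determines $f$ up to a constant, this follows from $\nabla m = 1$ and from the following identities for $a \ge 1$:
\[ \nabla p^{am} = (1 - p^{-a}) p^{am}, \qquad \nabla (m p^{am}) = (1 - p^{-a}) m p^{am} + p^{-a} p^{am}. \qedhere \]
\end{proof}

\subsection{Graphs}
Graphs may have loops and multiple edges. Each edge gives rise to two directed edges $e$ and $e^{-1}$, and $o(e)$ and $t(e)$ denote the origin and the target of $e$. For a finite connected graph $Y$, let $\Div(Y)$ be the free $\Z_p$-module on the vertex set $V(Y)$. The \emph{Laplacian} of $Y$ is the endomorphism
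\[ \mathcal{L}_Y \colon \Div(Y) \longrightarrow \Div(Y), \qquad v \mapsto \sum_{o(e) = v} (v - t(e)). \]
Its cokernel is denoted by $\Pic(Y)$, and $J(Y)$ is the kernel of the degree map $\Pic(Y) \longrightarrow \Z_p$. Thus $J(Y)$ is the $p$-part of the Jacobian of $Y$.

Let $\kappa(Y)$ be the number of spanning trees of $Y$. We use Kirchhoff's \emph{matrix-tree theorem} in the following form (see \cite[Chapter~9]{corry-perkinson}). The Jacobian of $Y$ has order $\kappa(Y)$. The characteristic polynomial of $\mathcal{L}_Y$ has a simple root at $0$, and the product of its other roots is $|V(Y)| \cdot \kappa(Y)$.

\begin{def1}
Let $X$ be a finite graph with $n$ vertices, and let $\Gamma \cong \Z_p^l$ with $l \ge 1$. A \emph{voltage assignment} is a map $\alpha$ from the directed edges of $X$ to $\Gamma$ such that $\alpha(e^{-1}) = \alpha(e)^{-1}$. The graph $X_m$ has vertex set $V(X) \times \Gamma_m$, and each pair $(e,g)$ with $g \in \Gamma_m$ gives a directed edge from $(o(e), g)$ to $(t(e), g \alpha(e))$. We call $X_\infty = (X_m)_m$ a \emph{$\Z_p^l$-voltage cover} of $X$. All the layers $X_m$ are required to be connected.
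\end{def1}

Let $\Delta_\infty$ be the $n \times n$ matrix over $\Lambda(\Gamma)$ which represents the map
\[ v \mapsto \sum_{o(e) = v} (v - \alpha(e) t(e)) \]
on the free $\Lambda(\Gamma)$-module with basis $V(X)$, and put $F_\alpha = \det(\Delta_\infty)$. If we identify $\Div(X_m)$ with $\Z_p[\Gamma_m]^n$ via $(v,g) \mapsto g \cdot v$, then $\mathcal{L}_{X_m}$ is multiplication by $\Delta_\infty$.

\section{Valuations of power series at characters} \label{section:induction}
In this section $\Gamma \cong \Z_p^l$ with $l \ge 0$, and no graphs occur.

\begin{def1}
Let $\bF = (F_0, \ldots, F_{r-1})$ be a non-empty tuple in $\Lambda(\Gamma)$. For a character $\chi$ we put
\[ w_\bF(\chi) = \min_{0 \le i < r} v_p(\chi(F_i)). \]
If this minimum is finite, then the least $i$ which attains it is called the \emph{leading index} of $\bF$ at $\chi$. Otherwise there is no leading index. Let $N_{\bF,i}(m)$ be the number of $\chi \in \widehat{\Gamma}_m$ at which $\bF$ has leading index $i$, and let $S_{\bF,i}(m)$ be the sum of $w_\bF(\chi)$ over these characters.
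\end{def1}

The following lemma removes one variable.

\begin{lemma} \label{lemma:local}
Let $\Gamma = \gamma^{\Z_p} \times H$ with $H \cong \Z_p^{l-1}$, and let $\bF$ be an $r$-tuple in $\Lambda(\Gamma)$. There are an integer $k \ge 1$ and a tuple $\bG = (G_0, \ldots, G_{rp^k - 1})$ in $\Lambda(H)$ with the following property. Suppose that $m > k$, that $\chi(\gamma)$ has order $p^m$, and that $\psi = \chi|_H$ lies in $\widehat{H}_{m-k}$.
\begin{compactenum}[(a)]
  \item If $w_\bG(\psi) = \infty$, then $w_\bF(\chi) = \infty$.
  \item If $\bG$ has leading index $rj + i$ at $\psi$, where $0 \le i < r$, then $\bF$ has leading index $i$ at $\chi$, and
  \[ w_\bF(\chi) = w_\bG(\psi) + \frac{j}{\varphi(p^m)}. \]
\end{compactenum}
\end{lemma}
\begin{proof}
We have $\Lambda(\Gamma) = \Lambda(H)[[T]]$ with $T = \gamma - 1$. We arrange the coefficients of all the entries of $\bF$ in one sequence $G_0, G_1, \ldots \in \Lambda(H)$ by writing
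\[ F_a = \sum_{b \ge 0} G_{rb + a} T^b, \qquad 0 \le a < r. \]
Since $\Lambda(H)$ is Noetherian, there is some $k \ge 1$ such that every $G_t$ lies in the ideal generated by the first $rp^k$ terms. Let $\bG$ consist of these terms, and put $w = w_\bG(\psi)$. Then $v_p(\psi(G_t)) \ge w$ for all $t \ge 0$. This proves (a).

For (b), put $\varepsilon = 1/\varphi(p^m)$. By \eqref{eq:cyclotomic} we have $v_p(\chi(T)) = \varepsilon$, whereas the finite values of $v_p(\psi(G_t))$ are multiples of $1/\varphi(p^{m-k}) = p^k \varepsilon$. Consider the valuation
\[ c_{a,b} = v_p(\psi(G_{rb+a})) + b \varepsilon \]
of the $b$-th term of the convergent series $\chi(F_a)$. There are three cases.
\begin{compactitem}
  \item If $rb + a < rj + i$, then $v_p(\psi(G_{rb+a})) > w$ by the definition of the leading index. Hence $c_{a,b} \ge w + p^k \varepsilon > w + j \varepsilon$, as $j < p^k$.
  \item If $b > j$, then $c_{a,b} \ge w + (j+1) \varepsilon$.
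  \item If $b = j$ and $a \ge i$, then $c_{a,b} \ge w + j \varepsilon$, with equality for $a = i$.
\end{compactitem}
It follows that $v_p(\chi(F_a)) \ge w + j\varepsilon$ for every $a$, and that the inequality is strict for $a < i$. For $a = i$ it is an equality, because exactly one term has valuation $w + j \varepsilon$.
\end{proof}

\begin{prop} \label{prop:induction}
For every tuple $\bF$ in $\Lambda(\Gamma)$ and every index $i$, we have $N_{\bF,i} \in \cA_l$ and $S_{\bF,i} \in \cB_l$.
\end{prop}
\begin{proof}
We use induction on $l$. If $l = 0$, then there is only one character, and both functions are constant.

Let $l \ge 1$, and let $\mathcal{E} \cong \Z_p^l \setminus p\Z_p^l$ be the compact set of surjections in $\Hom(\Gamma, \Z_p)$. For $x \in \mathcal{E}$ we apply Lemma~\ref{lemma:local} to $H = \ker(x)$ and to an element $\gamma$ with $x(\gamma) = 1$. This yields $k$ and $\bG$, and we attach to $x$ the open ball
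\[ B = x + p^k \Hom(\Gamma, \Z_p) \subseteq \mathcal{E}. \]
Finitely many of these balls cover $\mathcal{E}$. Any two are nested or disjoint, so finitely many of them partition $\mathcal{E}$. We fix such a partition, and we let $m$ be larger than each of the corresponding integers $k$.

The differences $\nabla N_{\bF,i}(m)$ and $\nabla S_{\bF,i}(m)$ are the contributions of the characters of exact order $p^m$. Choose a generator $\xi$ of $\Omega_m$. These characters are the maps $\xi^y \colon g \mapsto \xi^{y(g)}$ with $y \in \mathcal{E}$, and $\xi^y = \xi^{y'}$ if and only if $y \equiv y' \pmod{p^m}$. They are therefore partitioned into the cosets
\[ \{ \xi^y \mid y \in B \} = \xi^x \cdot \widehat{\Gamma}_{m-k}, \]
one for each ball $B$ of the partition.

Fix one ball, with its data $x$, $\gamma$, $H$, $k$ and $\bG$. A character $\chi$ in its coset is given by an arbitrary restriction $\psi \in \widehat{H}_{m-k}$ and an arbitrary value $\chi(\gamma) \in \xi \Omega_{m-k}$. There are $p^{m-k}$ such values, and all of them have order $p^m$. Note that $p^{m-k}/\varphi(p^m) = 1/\varphi(p^k)$. By Lemma~\ref{lemma:local}, the coset contributes
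\[ \sum_{j = 0}^{p^k - 1} p^{m-k} N_{\bG, rj+i}(m-k) \]
to $\nabla N_{\bF,i}(m)$, and it contributes
\[ \sum_{j = 0}^{p^k - 1} \left( p^{m-k} S_{\bG, rj+i}(m-k) + \frac{j}{\varphi(p^k)} N_{\bG, rj+i}(m-k) \right) \]
to $\nabla S_{\bF,i}(m)$. Here $k$ and $\bG$ do not depend on $m$. By the inductive hypothesis for $H$, the first expression lies in $p^m \cA_{l-1}$ and the second lies in $p^m \cB_{l-1} + \cA_{l-1}$. Now sum over the finitely many balls and apply Lemma~\ref{lemma:summation}.
\end{proof}

\section{The order of $J(X_m)$} \label{section:order}
Let $X_\infty$ be a $\Z_p^l$-voltage cover of $X$ with voltage assignment $\alpha$. The next formula is well known. It is derived from Ihara $L$-functions in \cite{dubose-vallieres}. We use instead the standard eigenvalue argument (see for instance \cite{kmm} for cyclic covers), which needs no hypothesis on the valencies or on the Euler characteristic of $X$.

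\begin{lemma} \label{lemma:order}
A character $\chi$ satisfies $\chi(F_\alpha) = 0$ if and only if $\chi = 1$. Moreover,
\[ v_p(|J(X_m)|) = v_p(|J(X)|) - lm + \sum_{1 \ne \chi \in \widehat{\Gamma}_m} v_p(\chi(F_\alpha)). \]
\end{lemma}
\begin{proof}
The characters of $\Gamma_m$ identify $\overline{\Q_p}[\Gamma_m]$ with a product of copies of $\overline{\Q_p}$. Over this field, $\mathcal{L}_{X_m}$ is therefore the direct sum of the matrices $\chi(\Delta_\infty)$ with $\chi \in \widehat{\Gamma}_m$. The block of the trivial character is $\mathcal{L}_X$. It accounts for the simple eigenvalue $0$ of $\mathcal{L}_{X_m}$, so all other blocks are invertible. Multiplying the non-zero eigenvalues and applying the matrix-tree theorem to $X_m$ and to $X$, we find that
\[ n p^{lm} \kappa(X_m) = n \kappa(X) \prod_{\chi \ne 1} \chi(F_\alpha). \]
It remains to take valuations.
\end{proof}

We can now prove the main result.

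\begin{thm} \label{thm:greenberg}
There is a polynomial $P \in \Q[U,V]$, of total degree at most $l$ and of degree at most one in $V$, such that $v_p(|J(X_m)|) = P(p^m,m)$ for all large $m$.
\end{thm}
\begin{proof}
Let $\bF$ be the tuple with the single entry $F_\alpha$. Lemma~\ref{lemma:order} says that
\[ v_p(|J(X_m)|) = v_p(|J(X)|) - lm + S_{\bF,0}(m). \]
Since $l \ge 1$, Proposition~\ref{prop:induction} shows that this function lies in $\cB_l$.
\end{proof}

\begin{rem} \label{rem:statement}
Theorem~\ref{thm:greenberg} is Greenberg's conjecture as formulated in the introduction of \cite{kleine-mueller} and in \cite{dubose-vallieres}. In the arXiv version of \cite{kleine-mueller}, Theorem~4.3 is printed with coefficients in $\Z_p$ and with total degree $l$. Example~\ref{example} shows that this has to be read as coefficients in $\Q$ and total degree at most $l$. The term $-lm$ of Lemma~\ref{lemma:order} is missing from Lemma~4.2 of that version, which does not affect the theorem.
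\end{rem}

\section{The main conjecture and local boundedness} \label{section:local}
Write $\Lambda = \Lambda(\Gamma) = \Z_p[[T_1, \ldots, T_l]]$, and let $J_\infty = \varprojlim_m J(X_m)$ be the Iwasawa module of $X_\infty$. It is also denoted by $J(X_\infty) \otimes \Lambda$ in \cite{kleine-mueller}. The characteristic ideal of a finitely generated torsion $\Lambda$-module $M$ is $\Char(M) = \prod_\p \p^{\mathrm{length}(M_\p)}$, where $\p$ runs over the primes of height one.

The next result is \cite[Theorem~5.2 and Remark~5.3]{kleine-mueller}. The short argument is known (see \cite[Sections~2 and~3]{kataoka}), and we include it because it is needed below.

\begin{thm}[Iwasawa main conjecture] \label{thm:main_conjecture}
The $\Lambda$-module $J_\infty$ is finitely generated and torsion. We have $\Char(J_\infty) = (F_\alpha)$ if $l \ge 2$, and $T_1 \cdot \Char(J_\infty) = (F_\alpha)$ if $l = 1$.
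\end{thm}
\begin{proof}
Projective limits of compact modules are exact. Hence the definitions of $\Pic(X_m)$ and $J(X_m)$ give an exact sequence
\[ 0 \longrightarrow J_\infty \longrightarrow \Lambda^n/\Delta_\infty \Lambda^n \longrightarrow \Z_p \longrightarrow 0. \]
The middle term is annihilated by $F_\alpha$, which is non-zero by Lemma~\ref{lemma:order}. Over each discrete valuation ring $\Lambda_\p$, the elementary divisor theorem shows that the length of the middle term is the $\p$-adic valuation of $F_\alpha$. Finally, $\Z_p = \Lambda/(T_1, \ldots, T_l)$ has characteristic ideal $(1)$ if $l \ge 2$, and $(T_1)$ if $l = 1$.
\end{proof}

For $0 \ne F \in \Lambda$, let $p^{m_0(F)}$ be the largest power of $p$ which divides $F$, and let $F^* \in \F_p[[T_1, \ldots, T_l]]$ be the reduction of $p^{-m_0(F)} F$. Let $l_0(F)$ be the number of prime factors of $F^*$, counted with multiplicity, which are associated with $\sigma - 1$ for some $\sigma \in \Gamma \setminus \Gamma^p$ (see \cite{cuoco-monsky}). We also need the least total degree $d(F)$ of a monomial occurring in $F^*$. Since $\sigma - 1$ has no constant term,
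\begin{align} \label{eq:l0}
  l_0(F) \le d(F), \quad \text{with equality if } l = 1.
\end{align}
The \emph{generalised Iwasawa invariants} $m_0(X_\infty)$ and $l_0(X_\infty)$ are those of a generator of $\Char(J_\infty)$. By Theorem~\ref{thm:main_conjecture} they are the invariants of $F_\alpha$, except that $l_0(X_\infty) = l_0(F_\alpha) - 1$ if $l = 1$.

The following theorem contains the two local boundedness theorems of \cite[Section~6]{kleine-mueller}, which are proved there by a method of Fukuda. A congruence between determinants suffices, and it makes the neighbourhood explicit.

\begin{thm} \label{thm:local}
Let $\mu = m_0(X_\infty)$ and $d = d(F_\alpha)$. Let $\tilde{X}_\infty$ be a $\Z_p^l$-voltage cover of $X$ whose voltage assignment $\tilde{\alpha}$ agrees with $\alpha$ modulo $\Gamma^{p^{\mu + d}}$.
\begin{compactenum}[(a)]
  \item We have $m_0(\tilde{X}_\infty) \le m_0(X_\infty)$.
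  \item If equality holds in (a), then $l_0(\tilde{X}_\infty) \le d$. If in addition $l = 1$, then $l_0(\tilde{X}_\infty) = l_0(X_\infty)$.
\end{compactenum}
\end{thm}
\begin{proof}
Let $\m = (p, T_1, \ldots, T_l)$. Since $1 + \tau + \cdots + \tau^{p-1} \in \m$ for all $\tau \in \Gamma$, induction on $s$ gives $\sigma^{p^s} - 1 \in \m^{s+1}$ for all $\sigma \in \Gamma$. Therefore
\[ F_{\tilde{\alpha}} \equiv F_\alpha \pmod{\m^{\mu + d + 1}}. \]
In total degrees up to $d$, the coefficients of the two series are thus congruent modulo $p^{\mu + 1}$. So $F_{\tilde{\alpha}}$, like $F_\alpha$, has a coefficient of valuation $\mu$ in degree $d$, and its coefficients in smaller degrees have valuation greater than $\mu$. This proves (a). It also shows that $d(F_{\tilde{\alpha}}) = d$ if $m_0(F_{\tilde{\alpha}}) = \mu$, and then (b) follows from \eqref{eq:l0}.
\end{proof}

\section{An example} \label{section:example}
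Non-integral coefficients were observed numerically in \cite[Section~7]{dubose-vallieres}. The following example can be checked by hand, and it justifies Remark~\ref{rem:statement}.

\begin{example} \label{example}
Let $p = 3$ and $l = 2$, and let $\sigma, \tau$ be a basis of $\Gamma$. Let $X$ have one vertex and five loops, with voltages $\sigma$, $\tau$, $\tau^2$, $\tau^3$ and $\tau^4$. The layers are connected because $\sigma$ and $\tau$ generate each $\Gamma_m$. We have
\[ F_\alpha = (2 - \sigma - \sigma^{-1}) + 9 - \sum_{a = -4}^{4} \tau^a \equiv -\sigma^{-1} (\sigma - 1)^2 - \tau^{-4} (\tau - 1)^8 \pmod{3}. \]
Let $\chi$ have exact order $3^m$ with $m \ge 3$, and put $\varepsilon = 1/\varphi(3^m) \le 1/18$. If $\chi(\sigma)$ has order less than $3^m$, then $\chi(\tau)$ has order $3^m$. Using \eqref{eq:cyclotomic} and $8 \varepsilon < 1$, we obtain the following table.
\[ \begin{array}{c|c|c}
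  \text{order of } \chi(\sigma) & v_3(\chi(F_\alpha)) & \text{number of characters} \\ \hline
  3^m & 2 \varepsilon & 3^m \varphi(3^m) \\
  3^{m-1} & 6 \varepsilon & 2 \cdot 3^{m-2} \varphi(3^m) \\
  \le 3^{m-2} & 8 \varepsilon & 3^{m-2} \varphi(3^m)
\end{array} \]
These valuations add up to $38 \cdot 3^{m-2}$. By Lemma~\ref{lemma:order}, there is a constant $\nu$ such that
\[ v_3(|J(X_m)|) = \frac{19}{3} \cdot 3^m - 2m + \nu \]
for all $m \ge 2$. The polynomial $P$ is unique, since the functions $m^b p^{am}$ are linearly independent. Here it has total degree $1 < l$, and its coefficient $19/3$ does not lie in $\Z_3$.
\end{example}

\end{document}
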